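\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.4in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm1}{Theorem 1}
\newtheorem*{mainthm2}{Theorem 2}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sym}{\mathfrak{Sym}}
\newcommand{\HH}{\mathcal{H}}

\title[Minimal tori with three planar ends]{Minimal tori in $\mathbb{R}^4$ with three planar ends:\\ a short proof of holomorphicity and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Minimal surface, planar end, Lagrangian catenoid, Weierstrass zeta function, plane cubic}

\begin{document}

\begin{abstract}
Lee and Yeon proved that a complete minimal torus in $\R^4$ of finite total curvature is a holomorphic curve if it has three embedded planar ends, parallel to the two asymptotic planes and the waist plane of the Lagrangian catenoid. They also classified the embedded ones with at least $8$ symmetries. We give short, self-contained proofs of both theorems. Holomorphicity follows by evaluating the conformality equation at four points and applying the arithmetic--geometric mean inequality to the area of the torus. The surface is then a nonsingular cubic, whose symmetries can be read from its equation.
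\end{abstract}

\maketitle

\section{Introduction}

Costa's minimal torus in $\R^3$ has three ends and finite total curvature \cite{C}. Hoffman and Meeks showed that it is embedded, found its analogues of every higher genus, and characterized these surfaces by the size of their symmetry groups \cite{HM1}. As the genus grows, the surfaces approach a catenoid together with the plane of its waist \cite{HM2}.

A counterpart of the catenoid in $\R^4=\C^2$ is the Lagrangian catenoid
\[
\Sigma_{LC}=\{(z,w)\in\C^2 \mid zw=1\}.
\]
Its asymptotic planes are $\{w=0\}$ and $\{z=0\}$, and its waist circle lies in $\{w=\bar z\}$. We call these the \emph{three planes of $\Sigma_{LC}$}. Lee and Yeon \cite{LY1} asked which minimal tori have ends modelled on them. In $\R^3$ there is no minimal torus with three embedded planar ends \cite{KS}, whereas in $\C^2$ there are holomorphic examples \cite{L}. The main theorem of \cite{LY1} says that, for these three planes, all examples are holomorphic.

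\begin{mainthm1}[Lee--Yeon]
Let $S$ be a complete oriented minimal surface immersed in $\R^4$, of genus one and finite total curvature. Assume that $S$ has three ends, which are embedded planar ends parallel respectively to the three planes of $\Sigma_{LC}$. Then $S$ is holomorphic for a constant orthogonal complex structure $J$ on $\R^4$.
\end{mainthm1}

The proof in \cite{LY1}, the only one known to us, solves the conformality equation first and the period problem second. A case analysis leaves one non-holomorphic family, whose ends lie at the points of order at most two on the torus. The period problem for this family becomes a rank condition on a $4\times3$ matrix, which forces the $j$-invariant to be real. Three loci in the moduli space are then excluded using theta functions, $q$-series, special values and an estimate of Costa.

We meet the same family, but exclude it for all tori at once. The immersion is written with a doubly periodic harmonic function, so the periods are closed from the start. When the torus has area $\pi$, evaluating the conformality equation at four points shows that the half-period values of $\wp$ satisfy
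\[
|e_1|^2+|e_2|^2+|e_3|^2\le 3.
\]
Computing the area through the double cover $\wp$ gives the opposite strict inequality.

The second theorem of \cite{LY1} concerns the group $\Sym(S)$ of Euclidean isometries that preserve $S$. That paper assumes that $S$ is embedded, which turns out to be automatic.

\begin{mainthm2}[Lee--Yeon]
Let $S$ be as in Theorem 1, with $|\Sym(S)|\ge8$. Then, up to scaling and rigid motion, $S$ is one of the curves
\[
zw(z-w)=z+w,\qquad zw(z-w)=1.
\]
The first has exactly $8$ symmetries and the second exactly $12$.
\end{mainthm2}

As in \cite{LY1}, which follows \cite{HM1}, we use the subgroup of symmetries that preserve the orientation and each end. However, we first show that $S$ is a plane cubic. Comparing coefficients then replaces the Riemann--Hurwitz argument and the computations with parametrizations. We do not treat higher genus, for which see \cite{LY2}.

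Section \ref{sec2} sets up the representation of the immersion, and Section \ref{sec3} proves Theorem 1. Section \ref{sec4} finds the cubic and its possible symmetries, and Section \ref{sec5} proves Theorem 2. We quote only the Chern--Osserman theorem and textbook facts about elliptic functions and cubics. No result of \cite{LY1} is used.

\section{Harmonic Representation for Planar Ends}\label{sec2}

From now on $S$ satisfies the hypotheses of Theorem 1. We apply the isometry $(z,w)\mapsto(z,\bar w)$ once and for all. The three planes become the complex lines
\[
Q_1=\{w=0\},\qquad Q_2=\{z=w\},\qquad Q_3=\{z=0\}.
\]

\subsection{Embedded planar ends}
By the theorem of Chern and Osserman \cite{CO}, $S$ is parametrized by a conformal harmonic immersion
\[
X=(f,g):\Sigma\setminus\{q_1,q_2,q_3\}\to\C^2,
\]
where $\Sigma$ is a closed Riemann surface of genus one, and the forms $\partial f,\partial\bar f,\partial g,\partial\bar g$ are meromorphic on $\Sigma$. We let $q_j$ be the end parallel to $Q_j$. In a local coordinate $u$, conformality reads
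\begin{equation}\label{conf}
f_u\,(\bar f)_u+g_u\,(\bar g)_u=0,\qquad\text{where }(\bar f)_u=\overline{f_{\bar u}}.
\end{equation}

Following \cite{L,LY1}, an \emph{embedded planar end} is an end that is asymptotic to a plane and, outside a compact set, is a one-sheeted graph over it. The next lemma is a form of \cite[Proposition 2.1]{L}.

\begin{lemma}\label{end}
Let $n\in\C^2$ span $Q_j$, and let $u$ be a coordinate centered at $q_j$. For some $c\ne0$, either $X-(c/u)\,n$ or $X-(c/\bar u)\,n$ extends harmonically across $q_j$.
\end{lemma}

\begin{proof}
After a unitary change of coordinates we may take $n=(1,0)$. Then $g$ is bounded near $q_j$, so it extends harmonically. By \eqref{conf}, the product $f_u(\bar f)_u$ is regular at $q_j$. By completeness one factor has a pole, so the other is regular. If $(\bar f)_u$ is regular, then $f$ is the sum of an antiholomorphic function on a disc and a meromorphic function with a pole at $q_j$. The pole is simple because the graph has one sheet. If $f_u$ is regular, the same applies to $\bar f$.
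\end{proof}

We call the end \emph{holomorphic} in the first case and \emph{antiholomorphic} in the second. Reversing the orientation exchanges the two types and replaces $J$ by $-J$ in Theorem 1. We may therefore assume that $q_2$ is holomorphic.

\subsection{The Weierstrass $\zeta$-function and the immersion}
Write $\Sigma=\C/\Lambda$, with coordinate $u$, in such a way that
\[
q_2=0\qquad\text{and}\qquad \operatorname{Area}(\C/\Lambda)=\pi .
\]
Thus $\Lambda$ has a basis with $\operatorname{Im}(\bar\omega_1\omega_2)=\pi$.

We recall the following facts from \cite[Chapter 7]{A}. The function $\wp$ has degree two on $\Sigma$ and a double pole at $0$. The zeros of $\wp'$ are the three half-periods. The values $e_1,e_2,e_3$ of $\wp$ at these points are distinct, and
\begin{equation}\label{ode}
(\wp')^2=4(\wp-e_1)(\wp-e_2)(\wp-e_3),\qquad e_1+e_2+e_3=0.
\end{equation}
The function $\zeta$ satisfies $\zeta'=-\wp$, has principal part $1/u$ at $0$, and has quasi-periods $\eta_j=\zeta(u+\omega_j)-\zeta(u)$. These obey Legendre's relation $\eta_1\omega_2-\eta_2\omega_1=2\pi i$.

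Choose $r,s\in\C$ with $\eta_j=s\omega_j+r\bar\omega_j$ for $j=1,2$. Legendre's relation gives $2ir\operatorname{Im}(\bar\omega_1\omega_2)=2\pi i$, so $r=1$. Hence
\[
h(u):=su+\bar u-\zeta(u)
\]
is a single-valued harmonic function on $\Sigma\setminus\{0\}$ with principal part $-1/u$, and
\begin{equation}\label{dh}
h_u=P:=\wp+s,\qquad h_{\bar u}=1.
\end{equation}
This function is classical: $-h$ is the Hecke form, a multiple of the derivative of the Green function of the torus \cite{LW,CLW}. For an earlier use of $\zeta$ to parametrize minimal tori with planar ends, see \cite{BT}.

\begin{prop}\label{rep}
After multiplying $X$ by a nonzero complex number and translating it, there are $\alpha,\gamma\ne0$ such that
\begin{align*}
f&=h(u)+\alpha h(u-q_1)\quad\text{or}\quad f=h(u)+\overline{\alpha h(u-q_1)},\\
g&=h(u)+\gamma h(u-q_3)\quad\text{or}\quad g=h(u)+\overline{\gamma h(u-q_3)}.
\end{align*}
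The first form occurs when the end $q_1$, respectively $q_3$, is holomorphic, and the second when it is antiholomorphic.
\end{prop}

\begin{proof}
Normalize the principal part of $X$ at $0$ to be $-(1,1)/u$. By Lemma \ref{end}, we can choose $\alpha$ and $\gamma$ so that both sides of each formula have the same principal parts. Their difference is harmonic on all of $\Sigma$, hence constant.
\end{proof}

\section{Holomorphicity of Minimal Tori}\label{sec3}

Theorem 1 is a consequence of the following statement.

\begin{thm}\label{hol}
The functions $f$ and $g$ are meromorphic on $\Sigma$.
\end{thm}

We first treat the case in which $q_1$ or $q_3$ is holomorphic. In the remaining case we bound the half-period values of $P$ from above, and then show that no torus of area $\pi$ satisfies this bound.

\subsection{A second holomorphic end}

\begin{lemma}\label{easy}
If $q_1$ or $q_3$ is holomorphic, then $f$ and $g$ are meromorphic.
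\end{lemma}

\begin{proof}
By symmetry, assume that $q_1$ is holomorphic. By Proposition \ref{rep} and \eqref{dh}, $(\bar f)_u=1+\bar\alpha$ is constant. At $q_1$ the function $f_u$ has a pole while $g$ is smooth, so \eqref{conf} forces this constant to vanish. Thus $f$ is meromorphic and $g_u(\bar g)_u\equiv0$. Since $g_u$ has a pole at $0$, it follows that $(\bar g)_u\equiv0$.
\end{proof}

\subsection{Two antiholomorphic ends}

\begin{lemma}\label{upper}
If $q_1$ and $q_3$ are both antiholomorphic, then $\sum_{j=1}^3|e_j+s|^2\le3$.
\end{lemma}

\begin{proof}
By Proposition \ref{rep} and \eqref{dh}, equation \eqref{conf} is
\[
\bigl(P(u)+\bar\alpha\bigr)\bigl(1+\alpha P(u-q_1)\bigr)+\bigl(P(u)+\bar\gamma\bigr)\bigl(1+\gamma P(u-q_3)\bigr)=0.
\]
At $q_1$ the second summand is regular, while $1+\alpha P(u-q_1)$ has a double pole. So $P+\bar\alpha$ and its derivative $\wp'$ vanish at $q_1$. In particular, $q_1$ is a half-period. Likewise, $q_3$ is a half-period at which $P+\bar\gamma$ vanishes.

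Let $q_4=q_1+q_3$ be the third half-period, and put $p_j=P(q_j)$ for $j=1,3,4$. These are the three distinct numbers $e_1+s,e_2+s,e_3+s$ in some order. The equation is now
\begin{equation}\label{key}
\bigl(P(u)-p_1\bigr)\bigl(1-\bar p_1P(u-q_1)\bigr)+\bigl(P(u)-p_3\bigr)\bigl(1-\bar p_3P(u-q_3)\bigr)=0.
\end{equation}
Dividing by $P(u)$ and letting $u\to0$, we get
\begin{equation}\label{at0}
|p_1|^2+|p_3|^2=2.
\end{equation}
Setting $u=q_4$ in \eqref{key} gives $(p_4-p_1)(1-\bar p_1p_3)+(p_4-p_3)(1-\bar p_3p_1)=0$, that is,
\[
p_4\,(2-\bar p_1p_3-\bar p_3p_1)=p_1\bigl(1-|p_3|^2\bigr)+p_3\bigl(1-|p_1|^2\bigr).
\]
By \eqref{at0}, this is the same as
\[
p_4\,|p_1-p_3|^2=\tfrac12\bigl(|p_1|^2-|p_3|^2\bigr)(p_1-p_3).
\]
The triangle inequality and \eqref{at0} now yield
\[
|p_4|=\frac{\bigl||p_1|-|p_3|\bigr|}{|p_1-p_3|}\cdot\frac{|p_1|+|p_3|}{2}\le1.
\]
Hence $|p_1|^2+|p_3|^2+|p_4|^2\le3$.
\end{proof}

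\subsection{Proof of Theorem \ref{hol}}
The last ingredient concerns only the lattice.

\begin{lemma}\label{lower}
If $\C/\Lambda$ has area $\pi$, then $|e_1|^2+|e_2|^2+|e_3|^2>3$.
\end{lemma}

\begin{proof}
Define $\rho>0$ by $3\rho^2=\sum_j|e_j|^2$. Since $\sum_je_j=0$,
\begin{equation}\label{mean}
\frac13\sum_{j=1}^3|x-e_j|^2=|x|^2+\rho^2\qquad\text{for all }x\in\C.
\end{equation}
The arithmetic--geometric mean inequality gives $\prod_j|x-e_j|\le(|x|^2+\rho^2)^{3/2}$, with strict inequality near $x=e_1$. We compute the area of $\C/\Lambda$ by the two-to-one substitution $x=\wp(u)$. By \eqref{ode}, its Jacobian is $|\wp'|^2=4\prod_j|x-e_j|$. Therefore
\[
\pi=2\int_{\C}\frac{dA(x)}{4\prod_j|x-e_j|}>\frac12\int_{\C}\frac{dA(x)}{(|x|^2+\rho^2)^{3/2}}=\frac{\pi}{\rho},
\]
and so $\rho>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hol} and Theorem 1]
By \eqref{mean} with $x=-s$ and Lemma \ref{lower},
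\[
\sum_{j=1}^3|e_j+s|^2=3|s|^2+\sum_{j=1}^3|e_j|^2>3.
\]
By Lemma \ref{upper}, the ends $q_1$ and $q_3$ cannot both be antiholomorphic. Lemma \ref{easy} then shows that $f$ and $g$ are meromorphic. In the coordinates of the introduction, $S$ with its given orientation is holomorphic for $J$ or $-J$, where $J(z,w)=(iz,-iw)$.
\end{proof}

\section{The Cubic and Its Symmetry Group}\label{sec4}

\subsection{The equation of the surface}

\begin{prop}\label{cubic}
The map $X$ is an embedding. After a translation, $S$ is the zero set of an irreducible polynomial
\begin{equation}\label{F}
F(z,w)=zw(z-w+k)+az+bw+c,
\end{equation}
and the ends $q_1$ and $q_3$ are asymptotic to $Q_1$ and $Q_3$ themselves.
\end{prop}

\begin{proof}
If $D$ is a divisor of degree three on a torus, then the space $L(D)$ of meromorphic functions with poles bounded by $D$ has dimension three, and any basis embeds the torus in $\mathbb{P}^2$ as a nonsingular cubic \cite[Chapter IV, Example 3.3.3]{H}.

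By Theorem \ref{hol} and Proposition \ref{rep}, the poles of $f$ are $q_1,q_2$, those of $g$ are $q_2,q_3$, all are simple, and $f-g$ is regular at $q_2$. Hence $f,g,1$ is a basis of $L(q_1+q_2+q_3)$. The embedding $[f:g:1]$ sends $q_1,q_2,q_3$ to $[1:0:0]$, $[1:1:0]$, $[0:1:0]$. So $S$ is defined by an irreducible cubic polynomial with leading form $zw(z-w)$.

Translating $w$ removes the term $z^2$, and translating $z$ removes the term $w^2$. This gives \eqref{F}. Dividing $F(f,g)=0$ by $f^2$ and letting $u\to q_1$, we find $g(q_1)=0$. Similarly, $f(q_3)=0$.
\end{proof}

\subsection{The possible symmetries}
Let $\HH$ be the group of unit complex numbers $\lambda$ with $\lambda S=S$. The following lemma appears, in different coordinates, in \cite[Section 4]{LY1}.

\begin{lemma}\label{types}
Every symmetry of $S$ sends $(z,w)$ to one of
\[
\lambda(z,w),\qquad\lambda(w,z),\qquad\lambda(\bar z,\bar w),\qquad\lambda(\bar w,\bar z),
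\]
where $|\lambda|=1$. Consequently $|\Sym(S)|\le4|\HH|$. If $\HH$ is finite, equality holds exactly when all four types occur.
\end{lemma}

\begin{proof}
A symmetry permutes the three asymptotic planes. Among them, $Q_1,Q_3$ is the only orthogonal pair. So the symmetry preserves this pair, fixes the origin, and preserves the direction $Q_2$ of the remaining plane. It therefore sends $(z,w)$ to $(Az,Bw)$ or $(Aw,Bz)$ with $A,B\in O(2)$, and the invariance of $Q_2$ gives $A=B$. This is the stated list. The symmetries of each type, if there are any, form one coset of $\HH$.
\end{proof}

\subsection{The order of $\HH$}
Since $F$ is irreducible, a complex linear automorphism of $\C^2$ preserves $S$ exactly when it multiplies $F$ by a constant. The constant is determined by the leading form.

\begin{prop}\label{two}
If $|\Sym(S)|\ge8$, then one of the following holds:
\begin{itemize}
\item[(1)] $F=zw(z-w)+az+bw$ and $|\HH|=2$;
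\item[(2)] $F=zw(z-w)+c$ with $c\neq0$, and $|\HH|=3$.
\end{itemize}
\end{prop}

\begin{proof}
A unit number $\lambda$ lies in $\HH$ exactly when $F(\lambda z,\lambda w)=\lambda^3F(z,w)$, that is,
\[
(\lambda-1)k=(\lambda^2-1)a=(\lambda^2-1)b=(\lambda^3-1)c=0.
\]
By Lemma \ref{types}, some $\lambda\ne1$ satisfies these equations, so $k=0$. If $c=0$, then $(a,b)\ne(0,0)$ by irreducibility, and $\HH=\{\pm1\}$. If $c\ne0$, then $\lambda^3=1$ and hence $\lambda^2\ne1$. So $a=b=0$, and $\HH$ consists of the cube roots of unity.
\end{proof}

\section{Classification of the Tori with $|\Sym(S)|\ge8$}\label{sec5}

We prove Theorem 2 by treating the two cases of Proposition \ref{two}. Note that a substitution $(z,w)\mapsto\mu(z,w)$ with $\mu\in\C\setminus\{0\}$ is a scaling followed by a rigid motion.

\subsection{The case $|\HH|=2$}
By Lemma \ref{types}, $|\Sym(S)|=8$ and some map $(z,w)\mapsto\lambda(w,z)$ is a symmetry. Then $F(\lambda w,\lambda z)=-\lambda^3F(z,w)$, which means that
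\[
b=-\lambda^2a,\qquad a=-\lambda^2b.
\]
Hence $b=\pm a$. If $b=-a$, then $F=(z-w)(zw+a)$ is reducible. So $b=a\ne0$, and the substitution with $\mu^2=-a$ turns $F=0$ into
\begin{equation}\label{eight}
zw(z-w)=z+w.
\end{equation}
This equation is invariant under $(z,w)\mapsto i(w,z)$ and $(z,w)\mapsto(\bar z,\bar w)$, so all four types do occur.

\subsection{The case $|\HH|=3$}
The substitution with $\mu^3=-c$ turns $F=0$ into
\begin{equation}\label{twelve}
zw(z-w)=1.
\end{equation}
This equation is invariant under $(z,w)\mapsto-(w,z)$ and $(z,w)\mapsto(\bar z,\bar w)$. All four types occur, and Lemma \ref{types} gives $|\Sym(S)|=12$. The proof of Theorem 2 is complete. \qed

\begin{rmk}
Both curves satisfy the hypotheses of Theorem 1, after the reflection of Section \ref{sec2} is undone. On \eqref{twelve} we have $zF_z+wF_w=3$, so there is no affine singular point. On \eqref{eight} we have $zF_z+wF_w=2(z+w)$, which vanishes on the curve only at the origin, where $dF\ne0$. Each curve meets the line at infinity in three distinct points, and hence transversally. Both are therefore nonsingular cubics, so they have genus one, finite total curvature, and three embedded planar ends parallel to $Q_1,Q_2,Q_3$.

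On \eqref{eight}, the map $(z,w)\mapsto i(w,z)$ is an automorphism of order four with a fixed point. The underlying torus is thus the square one, as found in \cite{LY1}.
\end{rmk}

\begin{rmk}
Lemma \ref{easy} places no restriction on the positions of the punctures. In particular it covers $q_3=-q_1$, where the condition $\wp(q_1)\ne\wp(q_3)$ used in Case (a) of \cite[Lemma 3.2]{LY1} fails. This position does occur. On \eqref{twelve}, the function $z-w$ has divisor $2q_2-q_1-q_3$, so $q_1+q_3=0$ by Abel's theorem.
\end{rmk}

\end{document}
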